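\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\nod}{\mathcal{N}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Universal laws for nodal topologies]{A short proof of the universal
laws for nodal topologies of random band limited functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

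\begin{abstract}
A short proof is given of the theorem of Sarnak and Wigman that the
topologies and nestings of the nodal components of a Gaussian band limited
function follow universal laws of full support. The proof includes the
monochromatic case in every dimension, where the statement about supports
is due to Canzani and Sarnak.
\end{abstract}

\maketitle

\section{Introduction}

Nazarov and Sodin \cite{NS,So,NS2} proved a law of large numbers for the
number of nodal components of a smooth Gaussian function. Sarnak and Wigman
\cite{SW} refined it by sorting the components according to their topology
and nesting, and showed that the resulting distributions have universal
limits which charge every atom. For monochromatic waves in dimension above
two, the last assertion rests on the work of Canzani and Sarnak \cite{CS}.
Here we prove the whole theorem from the local Weyl law and classical facts
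of analysis. No result of the papers just mentioned is assumed.

\subsection{The band limited ensembles}

Let $n\ge2$ and let $\M=(S^n,g)$, where $g$ is any smooth Riemannian metric.
Let $\{\phi_j\}$ be a real orthonormal basis of $L^2(\M)$ with
$\Delta\phi_j+t_j^2\phi_j=0$, $t_j\ge0$. For $0\le\alpha<1$ put
$T'=\alpha T$. For $\alpha=1$ (the monochromatic case) put $T'=T-\eta(T)$,
where $\eta(T)\to\infty$ and $\eta(T)=o(T)$. The $\alpha$-band limited
random function is
\begin{equation}\label{eq:f}
f=\Big(\frac{\vol\M}{N_T}\Big)^{1/2}\sum_{T'\le t_j\le T}a_j\phi_j ,
\end{equation}
where the $a_j$ are independent standard Gaussians and $N_T$ is the number
of terms. The normalizing factor has no effect on the zeros.

\subsection{The nodal set and its two distributions}

For large $T$ the set $V(f)=f^{-1}(0)$ is almost surely a smooth
hypersurface (Proposition \ref{prop:local}). Write $\Cc(f)$ for the set of
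its components. Each $c\in\Cc(f)$ has a diffeomorphism type $t(c)$ in
$H(n-1)$, the set of types of closed connected $(n-1)$-manifolds that embed
in $S^n$.

By the Jordan--Brouwer theorem each $c$ separates the sphere in two. Hence
the nodal domains, that is the components of $\M\setminus V(f)$, are the
vertices of a tree $X(f)$ with edge set $\Cc(f)$. Deleting the edge $c$
leaves two trees, rooted at the endpoints of $c$. The one with fewer
vertices is the \emph{end} $e(c)$; ties are broken by any fixed rule. It
belongs to the set $\Tc$ of finite rooted trees. Put
\[
\mu_{\Cc(f)}=\frac1{|\Cc(f)|}\sum_{c\in\Cc(f)}\delta_{t(c)},\qquad
\mu_{X(f)}=\frac1{|\Cc(f)|}\sum_{c\in\Cc(f)}\delta_{e(c)}
\]
(any fixed probability measures if $\Cc(f)$ is empty), and let
$D(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$.

\subsection{Statement of the main result}

\begin{theorem}[{\cite[Theorem 1.1]{SW}, \cite{CS}}]\label{thm:main}
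Let $n\ge2$ and $0\le\alpha\le1$.
\begin{enumerate}
\item There exist probability measures $\mu_{\Cc,n,\alpha}$ on $H(n-1)$ and
$\mu_{X,n,\alpha}$ on $\Tc$, determined by $n$ and $\alpha$ alone, such that
for each $\epsilon>0$
\[
\lim_{T\to\infty}\prob\big\{\max\big[D(\mu_{\Cc(f)},\mu_{\Cc,n,\alpha}),\,
D(\mu_{X(f)},\mu_{X,n,\alpha})\big]>\epsilon\big\}=0 .
\]
\item These measures give positive mass to every point of $H(n-1)$ and of
$\Tc$ respectively.
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sec:conv} fixes notation and recalls the Weyl law. In section
\ref{sec:count} we spread a unit mass over the $1/T$-neighbourhood of each
component. The number of components of a given type is then exactly an
integral over $\M$, and the limit law is given by the formula
\eqref{eq:gamma}, which is countably additive as it stands. A single
estimate, for the number of components meeting a ball, shows that the nodal
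set is smooth and controls both the very small and the very long components.
Concentration comes from the orthonormality of the $\phi_j$. The Kac--Rice
formula, ergodic theorem, integral-geometric sandwiches, coupling, Egorov
argument and separate proofs of tightness used in \cite{SW} are not needed.

These steps have precedents. Formula \eqref{eq:gamma} is a mass transport
identity, akin to the observation in \cite{NS2} that the Nazarov--Sodin
constant is the mean reciprocal volume of the nodal domain of the origin.
Monotone convergence is used to exclude loss of mass in
\cite[Appendix B]{SW}. Bounding component counts by negative moments of a
function and its gradient is an idea of Nazarov and Sodin \cite{So,NS2}; we
apply it around zeros instead of critical points, so that components which
leave the ball are counted too. Viewing $f$ from a random point goes back to
Bourgain \cite{Bou} and Angst--Poly \cite{AP}, and was used for nodal counts
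also by Sartori \cite{Sar}. Proposition \ref{prop:two} is a soft version of
a theorem of Gass \cite{Ga}, whose proof likewise compares two independent
points.

Section \ref{sec:supp} treats the supports. As in \cite{SW,CS}, the task is
to exhibit solutions of $\Delta h+h=0$ with prescribed nodal components. For
topologies we repeat the short argument of \cite{CS}, which builds on
\cite{EP}. For trees, \cite{SW} and \cite{CS} resolve the singularities of a
chessboard by an induction on ``engulf'' and ``join'' operations. This is
delicate for $n\ge3$, where the singularities are not isolated. We keep from
\cite{SW} the idea of prescribing signs at the crossings of a planar
chessboard, but give all the signs by one formula. Every higher dimension is
then obtained by rotating the planar picture about a distant axis. We have
not seen these two devices used for this problem. Section \ref{sec:end}
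deduces Theorem \ref{thm:main}.

\section{Basic conventions}\label{sec:conv}

We write $B(R)$ for the open ball of radius $R$ about $0\in\R^n$, and
$s_+=\max(s,0)$. A smooth function is \emph{regular} on a set if it and its
gradient have no common zero there. The space $C^\infty(\R^n)$ carries the
topology of locally uniform convergence of all derivatives. The parameter
$T$ is always taken sufficiently large.

\subsection{The local Weyl law and the limit field}

H\"ormander's theorem \cite[Theorem 4.4]{H1}, in the form with derivatives
stated in \cite[(4), (5)]{CH}, says that uniformly for $(x,y)$ in a fixed
neighbourhood of the diagonal
\begin{equation}\label{eq:weyl}
\sum_{t_j\le\lambda}\phi_j(x)\phi_j(y)=\frac1{(2\pi)^n}
\int_{\xi\in T_y\M,\ |\xi|\le\lambda}
e^{i\langle\exp_y^{-1}x,\,\xi\rangle}\,d\xi+O(\lambda^{n-1}),
\end{equation}
and that the derivatives of order $k$ of the remainder are
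$O(\lambda^{n-1+k})$.

A \emph{frame} is a pair $\sigma=(x,\iota)$, where $x\in\M$ and
$\iota:\R^n\to T_x\M$ is a linear isometry. Set
\[
\pi_\sigma(u)=\exp_x(\iota u/T),\qquad
f_\sigma=f\circ\pi_\sigma\in C^\infty(\R^n).
\]
The metrics $\pi_\sigma^*(T^2g)$ tend to the Euclidean one, smoothly on
compact sets and uniformly in $\sigma$. Let $\rho_\alpha$ be the uniform
probability measure on $\{\alpha\le|\xi|\le1\}\subset\R^n$, which is the
unit sphere when $\alpha=1$. The volume of the shell $T'\le|\xi|\le T$,
divided by $T^{n-1}$, tends to infinity. Taking differences in
\eqref{eq:weyl} therefore gives $N_T\to\infty$ and
\begin{equation}\label{eq:cov}
\E[f_\sigma(u)f_\sigma(v)]\longrightarrow
\int e^{i\langle u-v,\,\xi\rangle}\,d\rho_\alpha(\xi),
\end{equation}
with all derivatives, locally uniformly in $u,v$ and uniformly in $\sigma$.

Let $F$ be the smooth stationary centred Gaussian field on $\R^n$ whose
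covariance is the right side of \eqref{eq:cov}. Its law depends only on $n$
and $\alpha$. The following two facts hold for $h=F$, and for $h=f_\sigma$
uniformly in $\sigma$ and large $T$.
\begin{itemize}
\item[(G1)] For all $k,R,q$ the moment $\E\|h\|_{C^k(B(R))}^q$ is bounded.
\item[(G2)] The vectors $(h(u),\nabla h(u))$, $u\in B(2)$, have uniformly
bounded densities on $\R^{n+1}$.
\end{itemize}
Indeed, by \eqref{eq:cov} each derivative of $h$ at a point is Gaussian with
bounded variance, so (G1) follows from the Sobolev embedding
$W^{k+1,q}\subset C^k$, $q>n$. The covariance matrix in (G2) is diagonal and
invertible for $F$, and that of $f_\sigma$ converges to it.

\subsection{Labels and their stability}\label{sec:labels}

For a closed connected hypersurface $c\subset\R^n$ let $\widehat c$ be the
union of $c$ and its \emph{inside}, the bounded component of
$\R^n\setminus c$. For a function $h$ on an open subset of $\R^n$ let
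$\Cc(h)$ be the set of those components $c$ of $V(h)$ which are closed
hypersurfaces such that $h$ is defined and regular on $\widehat c$. The
nodal domains inside such a $c$ form a finite tree $i(c)$, rooted at the
domain adjacent to $c$. The \emph{label} of $c$ is
\[
\ell(c)=(t(c),i(c))\in\Lc:=H(n-1)\times\Tc .
\]
On $\M$ we define labels in the same way, the inside of $c$ being its side
of smaller volume (in a tie, the side towards which $\nabla f$ points).

We use the standard isotopy lemma in the following form.

\begin{lemma}\label{lem:iso}
Let $U\subset\R^n$ be open, let $h\in C^\infty(U)$ be regular on a compact
set $K\subset U$, and let $\epsilon>0$. If $\tilde h\in C^\infty(U)$ and
$\|\tilde h-h\|_{C^1(U)}$ is small enough, then there is a diffeomorphism
$\psi$ of $\R^n$, moving no point by more than $\epsilon$, such that
$\tilde h$ is regular on $\psi(K)$ and
$\psi(V(h)\cap K)=V(\tilde h)\cap\psi(K)$.
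\end{lemma}

In particular $\psi$ gives a label preserving bijection between the
$c\in\Cc(h)$ with $\widehat c$ interior to $K$ and the $c\in\Cc(\tilde h)$
with $\widehat c$ interior to $\psi(K)$.

\begin{proof}
Take a smooth cutoff $\theta$, equal to $1$ near $K$, with compact support
on which $h$ is regular. For $0\le s\le1$ put $h_s=h+s(\tilde h-h)$ and let
$\psi_s$ be the flow of
\[
-\theta\,(\tilde h-h)\,\frac{\nabla h_s}{h_s^2+|\nabla h_s|^2}.
\]
When $\tilde h$ is close to $h$ the denominator is bounded below on the
support of $\theta$, the vector field is uniformly small, and trajectories
starting in $K$ stay in $\{\theta=1\}$. Along such a trajectory
$y(s)=h_s(\psi_s(u))$ satisfies
$y'=(\tilde h-h)\,y^2/(h_s^2+|\nabla h_s|^2)=O(|y|)$. So $y(0)=0$ if and
only if $y(1)=0$, and we take $\psi=\psi_1$.
\end{proof}

The same proof works on $\M$. Thus, near a regular $f$, varying the
coefficients in \eqref{eq:f} moves the nodal set by a small isotopy, and the
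counts considered below are measurable. Also, a closed connected
hypersurface of $\R^n$ is the zero set of a regular function, which we may
approximate in $C^1$ on a large ball by a polynomial with rational
coefficients. By the lemma, $H(n-1)$ is countable and each of its elements
is represented by a real analytic hypersurface of $\R^n$.

\section{Counting the components with given labels}\label{sec:count}

\subsection{The limit measure}

In this section distances and volumes on $\M$ refer to the metric $T^2g$,
for which the total volume is $T^n\vol\M$. For a compact connected subset
$c$ of $\M$ or of $\R^n$ define the probability density
\[
w_c(x)=\frac{(1-d(x,c))_+}{\int(1-d(y,c))_+\,dy}.
\]
Being connected, $c$ contains points at each of the distances
$0,1,\dots,\lfloor\diam c\rfloor$ from an endpoint of a diameter. The balls
of radius $1/2$ about these points are disjoint, their volumes are bounded
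below, and the integrand is at least $1/2$ on them. Hence
\begin{equation}\label{eq:w}
w_c(x)\le\frac{C}{1+\diam c}.
\end{equation}
Here and below $C$ denotes constants independent of $T$, of $\sigma$ and of
the parameter $R$ introduced later.

For $A\subset\Lc$ let $\nod(f,A)$ be the number of $c\in\Cc(f)$ with
$\ell(c)\in A$, and put
\begin{equation}\label{eq:gamma}
\gamma(A)=\E\sum_{c\in\Cc(F),\ \ell(c)\in A}w_c(0).
\end{equation}

\begin{theorem}\label{thm:count}
Formula \eqref{eq:gamma} defines a finite measure on $\Lc$, and for every
$A\subset\Lc$
\[
\lim_{T\to\infty}\E\left|\frac{\nod(f,A)}{T^n\vol\M}-\gamma(A)\right|=0 .
\]
\end{theorem}

The case $A=\Lc$ is the Nazarov--Sodin law for our ensemble. The theorem
follows from the next two propositions, proved in \S\ref{sec:local} and
\S\ref{sec:two}.

\begin{proposition}\label{prop:local}
There is a Borel function $I:C^\infty(\R^n)\to[0,\infty]$ with the following
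properties.
\begin{enumerate}
\item If $I(h)<\infty$, then $h$ is regular on $B(1)$ and at most $I(h)$
components of $V(h)$ meet $B(1)$.
\item With $p=1+\frac1{2n}$ we have $\E[I(F)^p]\le C$ and
$\E[I(f_\sigma)^p]\le C$.
\end{enumerate}
Consequently $F$ and $f$ are almost surely regular everywhere.
\end{proposition}

A \emph{random frame} is obtained by choosing $x$ uniformly in $\M$ and then
$\iota$ uniformly, independently of $f$.

\begin{proposition}\label{prop:two}
Let $\sigma,\sigma'$ be independent random frames. As $T\to\infty$, the pair
$(f_\sigma,f_{\sigma'})$ converges in law in $C^\infty(\R^n)^2$ to a pair of
independent copies of $F$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:count} assuming Propositions
\ref{prop:local} and \ref{prop:two}]
Let $\sigma=(x,\iota)$ be a random frame, and let $\E_\sigma$ denote the
average over $\sigma$ with $f$ fixed. Since each $w_c$ has integral $1$,
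\begin{equation}\label{eq:exact}
\frac{\nod(f,A)}{T^n\vol\M}=\E_\sigma Y(x),\qquad
Y(x)=\sum_{c\in\Cc(f),\ \ell(c)\in A}w_c(x).
\end{equation}
We compare $Y(x)$ with a bounded local function of $f_\sigma$. For $R\ge1$
put $\chi_R(c)=(1-\diam c/R)_+$ and
\[
\Phi_R(h)=\min\Big(R,\sum_{c\in\Cc(h),\ \ell(c)\in A}\chi_R(c)\,w_c(0)\Big)
\]
if $h\in C^\infty(\R^n)$ is regular on $\overline{B(R+2)}$. Otherwise put
$\Phi_R(h)=0$.

Only components contained in $B(R+1)$ contribute, and $\chi_R(c)w_c(0)$ is
continuous in $c$ for the Hausdorff distance. A function regular on
$\overline{B(R+2)}$ has finitely many components in that ball. So, by Lemma
\ref{lem:iso}, $\Phi_R$ is continuous on the open set of such functions, and
this set contains $F$ almost surely.

As $R\to\infty$, $\Phi_R(F)$ increases to the sum in \eqref{eq:gamma}. That
sum is therefore measurable, and by \eqref{eq:w} it is at most $CI(F)$.
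Monotone convergence shows that $\gamma$ is a finite measure and that
$\gamma_R:=\E\Phi_R(F)\to\gamma(A)$. For fixed $R$, Proposition
\ref{prop:two} and the continuous mapping theorem give
\begin{equation}\label{eq:var}
\E\big(\E_\sigma\Phi_R(f_\sigma)-\gamma_R\big)^2
=\E\big[(\Phi_R(f_\sigma)-\gamma_R)(\Phi_R(f_{\sigma'})-\gamma_R)\big]
\longrightarrow0\qquad(T\to\infty).
\end{equation}

The sum $Y(x)$ has at most $I=I(f_\sigma)$ nonzero terms. We turn it into
$\Phi_R(f_\sigma)$ in three steps.

First, insert the factors $\chi_R(c)$. Since $1-\chi_R(c)\le\diam c/R$, the
bound \eqref{eq:w} shows that the sum changes by at most $CI/R$.

Second, pass to $\R^n$ by $\pi_\sigma$. For $R$ fixed and $T$ large, this
map identifies $B(R+2)$ with a geodesic ball of less than half the total
volume. It therefore matches the components of $V(f_\sigma)$ and $V(f)$
contained in these balls, along with their labels. It preserves the distance
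to the centre, and changes other distances and the volume element by factors
$1+o(1)$. As the denominators of the $w_c$ are bounded below, each term
$\chi_R(c)w_c$ changes by $o(1)$, uniformly in $f$, $\sigma$ and $c$. The
sum changes by $o(1)I$.

Third, the resulting sum $S$ is at most $CI$, and
$0\le S-\min(R,S)\le R^{1-p}S^p$. Altogether
\[
|Y(x)-\Phi_R(f_\sigma)|\le\big(C/R+o(1)\big)I+CR^{1-p}I^p .
\]
Take expectations and use Proposition \ref{prop:local}(2), \eqref{eq:exact}
and \eqref{eq:var}. This gives
\[
\limsup_{T\to\infty}\E\left|\frac{\nod(f,A)}{T^n\vol\M}-\gamma_R\right|
\le CR^{1-p},
\]
and it remains to let $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}: components meeting a ball}
\label{sec:local}

\begin{proof}
Put $m=1+\sup_{B(2)}(|\nabla h|+\|\nabla^2h\|)$, with the operator norm on
the Hessian, and
\[
W=(|h|+|\nabla h|^2)^{-n/2},\qquad
I(h)=\frac{(16m)^n}{\vol B(1)}\int_{B(2)}W(u)\,du .
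\]

(1) Let $z\in B(1)$ be a zero of $h$ and let $a=|\nabla h(z)|$. For
$s=|u-z|\le1$ Taylor's formula gives
\begin{equation}\label{eq:taylor}
|h(u)|+|\nabla h(u)|^2\le as+\tfrac12ms^2+(a+ms)^2\le2(a+ms)^2 .
\end{equation}
If $a=0$, then $W$ dominates a multiple of $|u-z|^{-n}$ and $I(h)=\infty$.
So $a>0$. Put $r=a/(10m)\le1/10$.

Choose orthonormal coordinates $(u',u_n)$ centred at $z$, with the last axis
along $\nabla h(z)$. On the cylinder $|u'|\le2r$, $|u_n|\le2r$ we have
\[
\partial_nh\ge a-3mr>0,\qquad |h-au_n|\le4mr^2<2ar .
\]
Thus $h$ has exactly one zero on each vertical segment of the cylinder, and
these zeros form a continuous graph over a disc. In particular all zeros
within distance $2r$ of $z$ lie on the component of $z$.

Now pick one point $z\in B(1)$ on each component meeting $B(1)$. By what was
just shown, the balls $z+B(r)$, $r=r(z)$, are pairwise disjoint. On such a
ball $W\ge(16mr)^{-n}$ by \eqref{eq:taylor}, so each of them contributes at
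least $1$ to $I(h)$.

(2) The event $W(u)>\lambda$ forces $|h(u)|<\lambda^{-2/n}$ and
$|\nabla h(u)|<\lambda^{-1/n}$. By (G2) its probability is at most
$C\lambda^{-1-2/n}$. Hence $W(u)$ is bounded in $L^{1+1/n}(\prob)$,
uniformly in $u\in B(2)$, and by Minkowski's inequality so is
$\int_{B(2)}W$. By (G1) every moment of $m$ is bounded. Since $p<1+1/n$,
H\"older's inequality gives (2).

For the last assertion, cover $\R^n$ by countably many unit balls and $\M$
by finitely many.
\end{proof}

\subsection{Proof of Proposition \ref{prop:two}: independence from
orthonormality}\label{sec:two}

\begin{proof}
Along any sequence $T\to\infty$ the laws are tight, by (G1) and the
Arzel\`a--Ascoli theorem. So it suffices to consider finite dimensional
distributions. Given $\sigma$ and $\sigma'$, the pair
$(f_\sigma,f_{\sigma'})$ is centred Gaussian, and the covariance of each
member converges by \eqref{eq:cov}. The cross covariance is
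$K_T(\pi_\sigma(u),\pi_{\sigma'}(v))$, where
\[
K_T(x,y)=\frac{\vol\M}{N_T}\sum_{T'\le t_j\le T}\phi_j(x)\phi_j(y).
\]
The geodesic flow preserves Liouville measure, so for fixed $u,v$ the points
$\pi_\sigma(u)$ and $\pi_{\sigma'}(v)$ are independent and uniform on $\M$.
By orthonormality,
\[
\E\big[K_T(\pi_\sigma(u),\pi_{\sigma'}(v))^2\big]=1/N_T\longrightarrow0 .
\]
Thus the conditional covariance matrix of any finite set of values converges
in probability to that of two independent copies of $F$. The characteristic
functions then converge by bounded convergence.
\end{proof}

\section{Support of the limit measure}\label{sec:supp}

\begin{theorem}\label{thm:supp}
For all $H\in H(n-1)$ and $G\in\Tc$ we have $\gamma(\{H\}\times\Tc)>0$ and
$\gamma(H(n-1)\times\{G\})>0$.
\end{theorem}

By a \emph{model} in $\R^n$ we mean a pair $(h,c)$, where $h$ is a real
solution of $\Delta h+h=0$ on an open subset of $\R^n$ and $c\in\Cc(h)$.
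Recall that this requires $h$ to be defined and regular on $\widehat c$.

\begin{proposition}\label{prop:pos}
If $(h,c)$ is a model, then $\gamma(\{\ell(c)\})>0$ for every
$\alpha\in[0,1]$.
\end{proposition}

\begin{proposition}\label{prop:top}
For every $H\in H(n-1)$ there is a model in $\R^n$ with $t(c)=H$.
\end{proposition}

\begin{proposition}\label{prop:tree}
For every $G\in\Tc$ and $n\ge2$ there is a model in $\R^n$ with $i(c)=G$.
\end{proposition}

Theorem \ref{thm:supp} is immediate from these three propositions, whose
proofs occupy the rest of the section.

\subsection{Proof of Proposition \ref{prop:pos}: approximation by plane
waves}

Let $\Wc_n$ be the real linear span of the functions
$\cos\langle\xi,u\rangle$ and $\sin\langle\xi,u\rangle$ with $\xi\in\R^n$,
$|\xi|=1$. We need a form of the Lax--Malgrange theorem \cite{La,Ma}, and
include the duality proof.

\begin{lemma}\label{lem:runge}
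Let $K\subset\R^n$ be compact with connected complement, and let $h$ be a
real solution of $\Delta h+h=0$ near $K$. Then there are $h_k\in\Wc_n$ with
$(h_k,\nabla h_k)\to(h,\nabla h)$ uniformly on $K$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:pos} assuming Lemma
\ref{lem:runge}]
The support of a centred Gaussian measure on a separable Fr\'echet space is
a closed linear subspace \cite[Theorem 3.6.1]{Bog}. Let
$\mathcal S\subset C^\infty(\R^n)$ be the support of the law of $F$. If a
real compactly supported distribution $\tau$ annihilates $\mathcal S$, then
\[
0=\E[\tau(F)^2]=\int|\widehat\tau|^2\,d\rho_\alpha .
\]
For every $\alpha$ the unit sphere lies in the support of $\rho_\alpha$, so
$\tau$ annihilates $\Wc_n$. By the Hahn--Banach theorem,
$\Wc_n\subset\mathcal S$.

Translate the model so that $0\in c$. Let $K'$ be $\widehat c$ together with
a thin closed outer collar on which $h$ is still defined and regular. The
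complement of $K'$ is connected, being the outside of a parallel copy of
$c$. By Lemma \ref{lem:runge} and the inclusion $\Wc_n\subset\mathcal S$,
the event $\|F-h\|_{C^1(K')}<\delta$ has positive probability for each
$\delta>0$. Apply Lemma \ref{lem:iso} with $U$ the interior of $K'$, with
$K$ a smaller neighbourhood of $\widehat c$, and with $\epsilon=1/2$. For
small $\delta$, on this event $\Cc(F)$ has a member $c'$ with
$\ell(c')=\ell(c)$ and $d(0,c')\le1/2$. Then $w_{c'}(0)>0$, and the claim
follows from \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:runge}]
By the Hahn--Banach theorem it is enough to show that a real distribution
$\tau$ supported in $K$ which annihilates $\Wc_n$ also annihilates $h$. The
Fourier transform $\widehat\tau$ is entire and vanishes on the real unit
sphere. So for any real orthonormal $e_1,e_2$ the entire function
$z\mapsto\widehat\tau(e_1\cos z+e_2\sin z)$ vanishes identically. Every
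$\zeta\in\mathbb C^n$ with $\sum\zeta_j^2=1$ lies on one of these curves, as
it can be written $e_1\cosh s+ie_2\sinh s$. Since $1-\sum\zeta_j^2$ has
nonzero differential on its zero set, $\widehat\tau/(1-\sum\zeta_j^2)$ is
entire.

The division theorem \cite[Theorem 7.3.2]{H2} states that if $\tau$ has
compact support, $P$ is a polynomial and $\widehat\tau/P$ is entire, then
$\tau=P(-i\nabla)\tau_1$ for a compactly supported distribution $\tau_1$.
Thus $\tau=(\Delta+1)\tau_1$. On the connected set $\R^n\setminus K$ the
distribution $\tau_1$ solves $(\Delta+1)\tau_1=0$, so it is real analytic
there. It vanishes near infinity, and hence is supported in $K$. Therefore
$\tau(h)=\tau_1(\Delta h+h)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:top}: all topologies}

\begin{proof}
We follow \cite{CS}. Represent $H$ by a real analytic hypersurface
$c\subset\R^n$ (\S\ref{sec:labels}), dilated so that the first Dirichlet
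eigenvalue of its inside is $1$. Let $h$ be the positive first
eigenfunction. A solution of an analytic elliptic equation with zero
Dirichlet data on an analytic boundary continues analytically across that
boundary \cite{MN}. So $h$ solves $\Delta h+h=0$ near $\widehat c$. It is
positive inside $c$, and $\nabla h\ne0$ on $c$ by Hopf's lemma. Hence
$(h,c)$ is a model.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tree} for $n=2$: nested
rectangles}\label{sec:plane}

\begin{proof}
We construct a model with $h\in\Wc_2$. Let $G$ have $q$ vertices. Attach an
extra vertex $o$ to the root, and walk around the enlarged tree in
depth-first order, starting and ending at $o$. Let $\kappa(j)$ be the
distance from $o$ after $j$ steps, $0\le j\le2q$, and interpolate $\kappa$
linearly. Then $0\le\kappa\le q$ and $\kappa(j)\equiv j\pmod2$. A vertex $v$
of $G$ at distance $k$ from $o$ is first entered during a step $[a_v,a_v+1]$
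and is left for the last time during a step $[b_v-1,b_v]$. For each $k$
these intervals $(a_v,b_v)$ are the components of $\{\kappa>k-1\}$.

On the rectangle $Q=[0,2q]\times[-2q,2q]$ define
\[
\Psi(x,y)=\min\big(\kappa(x),\,2q-|y|\big),\qquad
\Gamma=\{z\in Q:\ \Psi(z)\in\Z\}.
\]
The compact set $\Gamma$ contains $\partial Q$ and $Q\cap\Z^2$. The
components of $\{\Psi>k-1\}$ are the open rectangles
\[
P_v=(a_v,b_v)\times\{|y|<2q-k+1\},
\]
where $v$ is at distance $k$ from $o$. The part of $P_v$ on which
$\Psi\ge k$ is the closed rectangle (a segment if $v$ is a leaf)
\[
P_v'=[a_v+1,b_v-1]\times\{|y|\le2q-k\}.
\]
Thus $Q\setminus\Gamma$ is the disjoint union of the open annuli
$\mathcal A_v=P_v\setminus P_v'$. They are nested according to $G$: we have
$P_{v'}\subset P_v'$ if $v'$ is a descendant of $v$, while $P_v$ and
$P_{v'}$ are disjoint if neither of two distinct vertices descends from the
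other. It therefore suffices to produce exactly one nodal curve in each
annulus, going around it.

Let $h_0(x,y)=\cos\pi x+\cos\pi y$. At a point where $\Psi=k\in\Z$, one of
the two coordinates is an integer of the same parity as $k$. Hence
$(-1)^\Psi h_0\ge0$ on $\Gamma$, and equality can hold only at lattice
points. Apply Lemma \ref{lem:runge} to the finite set $\pi(Q\cap\Z^2)$,
taking near each point a plane wave of the desired sign. We obtain $h_1$
with $h_1(\cdot/\pi)\in\Wc_2$ and
\[
(-1)^{\Psi(z_0)}h_1(z_0)>0\qquad\text{for all }z_0\in Q\cap\Z^2 .
\]
Put $h=h_0+\epsilon h_1$ with $\epsilon>0$ small. By compactness,
\begin{equation}\label{eq:sign}
(-1)^\Psi h>0\quad\text{on }\Gamma .
\end{equation}

Since $\nabla h_0=-\pi(\sin\pi x,\sin\pi y)$, every critical point $z\in Q$
of $h$ is within $O(\epsilon)$ of some $z_0\in Q\cap\Z^2$. On the segment
from $z$ to $z_0$,
\[
h=h_0(z_0)+\epsilon h_1(z_0)+O(\epsilon^2)\ne0 ,
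\]
because $h_0(z_0)\in\{0,\pm2\}$ and $h_1(z_0)\ne0$. It follows that $h$ is
regular on $Q$. It also follows that \emph{no nodal domain is contained in
an annulus $\mathcal A_v$}. Such a domain would contain an extremum of $h$,
and hence a lattice point, whereas $\mathcal A_v$ contains none.

By regularity and \eqref{eq:sign}, $V(h)\cap Q$ is a finite union of
disjoint simple closed curves, each lying in some $\mathcal A_v$. Every
$\mathcal A_v$ contains at least one, as $h$ has opposite signs on its two
boundary components. A curve in $\mathcal A_v$ must surround $P_v'$, since
otherwise it would enclose a nodal domain contained in $\mathcal A_v$. Two
curves in $\mathcal A_v$ surrounding $P_v'$ would have such a domain between
them. So each $\mathcal A_v$ contains exactly one curve $c_v$, and
$P_v'\subset\widehat{c_v}\subset P_v$. The curve $c$ belonging to the root
therefore has $i(c)=G$, and $(h(\cdot/\pi),\pi c)$ is the required model.
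\end{proof}

\subsection{Proof of Proposition \ref{prop:tree} for $n\ge3$: rotation about
a distant axis}

\begin{proof}
Let $(h,c)$ be the planar model for $G$ from \S\ref{sec:plane}, written as a
finite sum
\[
h(x,y)=\operatorname{Re}\sum_j\beta_je^{i\xi_jx}e^{i\omega_jy},
\qquad \xi_j^2+\omega_j^2=1 .
\]
For large $L$ let $E_{j,L}$ be the solution on $y>-L$ of
\[
E''+\frac{n-2}{L+y}\,E'+\omega_j^2E=0,\qquad E(0)=1,\quad E'(0)=i\omega_j ,
\]
and put $h_L(x,y)=\operatorname{Re}\sum_j\beta_je^{i\xi_jx}E_{j,L}(y)$.
Solutions of a linear differential equation depend continuously on its
coefficients, so $h_L\to h$ in $C^1$ on compact sets as $L\to\infty$. By
Lemma \ref{lem:iso}, for large $L$ there is $c_L\in\Cc(h_L)$ with
$i(c_L)=G$.

For $x\in\R$ and $0\ne z\in\R^{n-1}$ set $h^*(x,z)=h_L(x,|z|-L)$. On
functions of $x$ and $r=|z|$ the Laplacian is
$\partial_x^2+\partial_r^2+\frac{n-2}{r}\partial_r$, so $\Delta h^*+h^*=0$.
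The map $(x,y,\vartheta)\mapsto(x,(L+y)\vartheta)$ identifies
$\{y>-L\}\times S^{n-2}$ with the domain of $h^*$, and in these coordinates
$h^*=h_L(x,y)$. Since $n\ge3$, the sphere $S^{n-2}$ is connected. Hence
$c^*=c_L\times S^{n-2}$ is a component of $V(h^*)$, and it bounds the
compact set $\widehat{c_L}\times S^{n-2}$, on which $h^*$ is regular. The
nodal domains inside $c^*$ are the products with $S^{n-2}$ of those inside
$c_L$, with the same adjacencies. So $(h^*,c^*)$ is a model with $i(c^*)=G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

\begin{proof}
By Theorems \ref{thm:count} and \ref{thm:supp} we have
$0<\gamma(\Lc)<\infty$. Let $\mu_{\Cc,n,\alpha}$ and $\mu_{X,n,\alpha}$ be
the two marginals of the probability measure $\gamma/\gamma(\Lc)$. They are
defined in terms of $F$, so they depend only on $n$ and $\alpha$. Part (2)
is Theorem \ref{thm:supp}.

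By Theorem \ref{thm:count}, $|\Cc(f)|\to\infty$ and
$\nod(f,A)/|\Cc(f)|\to\gamma(A)/\gamma(\Lc)$ in probability, for every
$A\subset\Lc$. In particular $\mu_{\Cc(f)}(H)\to\mu_{\Cc,n,\alpha}(H)$ in
probability for each $H$. Next let $G\in\Tc$ have $q$ vertices. The tree
$X(f)$ has $|\Cc(f)|+1$ vertices, so once $|\Cc(f)|\ge2q$, the relation
$i(c)=G$ implies $e(c)=G$. In that case
$\mu_{X(f)}(G)\ge\nod(f,H(n-1)\times\{G\})/|\Cc(f)|$. Hence
$(\mu_{X,n,\alpha}(G)-\mu_{X(f)}(G))_+\to0$ in probability.

For probability measures $\mu,\nu$ on a countable set,
\[
D(\nu,\mu)=\sum_a\big(\mu(a)-\nu(a)\big)_+ ,
\]
and the term indexed by $a$ is at most $\mu(a)$. Dominated convergence now
gives $\E D(\mu_{\Cc(f)},\mu_{\Cc,n,\alpha})\to0$ and
$\E D(\mu_{X(f)},\mu_{X,n,\alpha})\to0$. This proves part (1).
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:count} examines the labels only of components
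contained in geodesic balls of radius $O(1/T)$ for the metric $g$. It
therefore applies on any closed manifold, if insides are taken within small
geodesic balls and the remaining components are labelled by any measurable
rule. The choice of eigenfunctions in \eqref{eq:f} enters only through
\eqref{eq:cov} and $N_T\to\infty$.
\end{remark}

\begin{thebibliography}{NS2}

\bibitem[AP]{AP} J. Angst and G. Poly, \emph{Variations on Salem--Zygmund
results for random trigonometric polynomials: application to almost sure
nodal asymptotics}, Electron. J. Probab. 26 (2021).

\bibitem[Bog]{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math.
Soc., 1998.

\bibitem[Bou]{Bou} J. Bourgain, \emph{On toral eigenfunctions and the random
wave model}, Israel J. Math. 201 (2014).

\bibitem[CH]{CH} Y. Canzani and B. Hanin, \emph{$C^\infty$ scaling
asymptotics for the spectral projector of the Laplacian}, J. Geom. Anal. 28
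(2018); arXiv:1602.00730.

\bibitem[CS]{CS} Y. Canzani and P. Sarnak, \emph{Topology and nesting of the
zero set components of monochromatic random waves}, Comm. Pure Appl. Math.
72 (2019); arXiv:1701.00034.

\bibitem[EP]{EP} A. Enciso and D. Peralta-Salas, \emph{Submanifolds that are
level sets of solutions to a second-order elliptic PDE}, Adv. Math. 249
(2013).

\bibitem[Ga]{Ga} L. Gass, \emph{Almost sure asymptotics for Riemannian
random waves}, arXiv:2005.06389.

\bibitem[H1]{H1} L. H\"ormander, \emph{The spectral function of an elliptic
operator}, Acta Math. 121 (1968).

\bibitem[H2]{H2} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[La]{La} P. D. Lax, \emph{A stability theorem for solutions of
abstract differential equations, and its application to the study of the
local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. 9
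(1956).

\bibitem[Ma]{Ma} B. Malgrange, \emph{Existence et approximation des
solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de
convolution}, Ann. Inst. Fourier 6 (1955--56).

\bibitem[MN]{MN} C. B. Morrey and L. Nirenberg, \emph{On the analyticity of
the solutions of linear elliptic systems of partial differential equations},
Comm. Pure Appl. Math. 10 (1957).

\bibitem[NS]{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal
domains of random spherical harmonics}, Amer. J. Math. 131 (2009).

\bibitem[NS2]{NS2} F. Nazarov and M. Sodin, \emph{Asymptotic laws for the
spatial distribution and the number of connected components of zero sets of
Gaussian random functions}, J. Math. Phys. Anal. Geom. 12 (2016);
arXiv:1507.02017.

\bibitem[Sar]{Sar} A. Sartori, \emph{On the universality of the
Nazarov--Sodin constant}, arXiv:2208.04208.

\bibitem[So]{So} M. Sodin, \emph{Lectures on random nodal portraits}, in
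Probability and Statistical Physics in St.~Petersburg, Proc. Sympos. Pure
Math. 91, Amer. Math. Soc., 2016.

\bibitem[SW]{SW} P. Sarnak and I. Wigman, \emph{Topologies of nodal sets of
random band-limited functions}, Comm. Pure Appl. Math. 72 (2019), 275--342;
arXiv:1510.08500.

\end{thebibliography}

\end{document}
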